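# Electroweak contribution to muon $g-2$ beyond two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accepted electroweak contribution to the muon anomalous magnetic moment, $154.4(4)\times10^{-11}$, sets all terms beyond two loops to zero. We calculate the three-loop logarithms enhanced by $1/\sin^2\theta_W$, by $m_t^2$, or by vacuum polarization, the QCD corrections to the $m_t^2$ terms, and a contribution from the running of the singlet axial current. They add up to $1.0\times10^{-11}$, five times the uncertainty assigned to this sector so far. We also give the two-loop fermionic remainder in closed form and reduce the charm and strange uncertainties. With estimates for the terms that remain uncalculated, we obtain $a_\mu^\text{EW}=155.63(25)\times10^{-11}$.

***Introduction***—With the final Fermilab result [1], the world average for the anomalous magnetic moment of the muon is

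$$a_\mu^\text{exp}=116\,592\,071.5(14.5)\times10^{-11}.\tag{1}$$

The Standard-Model prediction [2] takes its electroweak (EW) part from Hoferichter, Lüdtke, Naterop, Procura, and Stoffer [3]. Their value, $154.41(36)\times10^{-11}$, is to our knowledge still the most precise. It combines the two-loop calculations of Refs. [4–6] with modern input for the hadronic vector–vector–axial-vector ($VVA$) correlator. A fully numerical two-loop evaluation [7] is less precise.

From here on, contributions to $a_\mu$ are given in units of $10^{-11}$. The error of Ref. [3] has four main sources: the charm loop (0.24), the strange loop (0.14), the fermionic remainder (0.10), and higher orders (0.20). The higher orders are assigned a central value of zero because the three-loop leading logarithms [8,9] nearly cancel when the two-loop result is written in terms of $\alpha(0)$.

In this Letter we address all four sources and find that the cancellation does not persist beyond leading logarithms. We use the scheme and input of Ref. [3], with

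$$K=\frac{G_Fm_\mu^2}{8\sqrt2\pi^2}=116.61,\qquad \varepsilon=\frac\alpha\pi,\qquad \varepsilon K=0.2709,\qquad a_s=\frac{\alpha_s}\pi,\tag{2}$$

$s^2=1-c^2=1-M_W^2/M_Z^2=0.2235$, and $v=1-4s^2=0.106$. The $Z$ couplings are $g_A^f=2T^3_f$ and $g_V^f=g_A^f-4Q_fs^2$. The one-loop result is $Kh_0$ with $h_0=(5+v^2)/3$. Dimensionful arguments of logarithms are in GeV.

***Perturbative corrections***—Up to terms of order $m_\mu^2/Q^2$, the $VVA$ contribution is [9]

$$a_\mu^{VVA}=\varepsilon K\int dQ^2\Big[w_L+\frac{M_Z^2}{M_Z^2+Q^2}w_T\Big],\tag{3}$$

where a massless fermion gives $w_L=2w_T=2g_A^fN_fQ_f^2/Q^2$. This expression is not renormalized for non-singlet currents [10]. Below $m_t$, however, the axial current of the $Z$ has a singlet component. Its running is well known in neutral-current scattering [11], but is absent from Refs. [3,9].

Let $S$ be the five-flavor singlet axial current, and denote each quark's axial current by its flavor. At $\mu=m_t$ the $Z$ couples to $u-d+c-s-b$, which is a scale-independent non-singlet current minus $S/5$. With $dS/d\log\mu^2=-\frac52a_s^2S$ [12] and $da_s/d\log\mu^2=-\frac{23}{12}a_s^2$, the current at a lower scale is

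$$(u-d+c-s-b)+\delta(\mu)\,S,\qquad \delta(\mu)=\frac6{23}\big[a_s(\mu)-a_s(m_t)\big].\tag{4}$$

The coefficient $\delta$ stops growing below $m_b$. At $\mu=Q$ the correlator of $S$ takes its one-loop value, so $w_L+w_T$ receives the extra term $3\delta(Q)\sum_qN_cQ_q^2/Q^2$. Integration gives

$$a_\mu^\text{sing}=\varepsilon K\Big\{\frac{792}{529}\Big[\log\eta-1+\frac1\eta\Big]+\delta(m_b)\Big[4\log\frac{m_b^2}{\mu_c^2}+6\log\frac{m_b^2}{\mu_0^2}\Big]\Big\}=0.16(5),\tag{5}$$

with $\eta=\alpha_s(m_b)/\alpha_s(m_t)=0.225/0.108$. The cutoff $\log\mu_c^2=2.0$ follows from Eq. (12) below, and $\mu_0^2=0.4\,\text{GeV}^2$ is the effective cutoff of the $\eta'$ pole. The error combines a factor 2 in the argument of $\delta$ (0.04), the three-loop anomalous dimension (0.03), and one unit in $\log\mu_0^2$ (0.02).

***Light quark loops***—We retain the dispersive first-generation result [13] and the transverse strange-quark function of Ref. [3]. For the longitudinal function, we write

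$$w_L^s=-\frac{2}{3Q^2}\big[1-\Phi(Q^2)\big].\tag{6}$$

The first term is the electromagnetic anomaly, and $\Phi$ is the two-photon form factor of the QCD part of the current's divergence. There is no massless pole, so $\Phi(0)=1$.

We disperse in the virtuality of the axial current at fixed photon virtuality and then equate the two. With monopole transition form factors this gives

$$\Phi=\sum_{P=\eta,\eta'}\frac{r_PM_P^2}{(M_P^2+Q^2)(1+b_PQ^2)}+\Phi_c,\qquad r_P=6\pi^2F_{P\gamma\gamma}F_P^s.\tag{7}$$

The couplings collected in Ref. [3] give $r_\eta=-1.81(8)$ and $r_{\eta'}=2.87(11)$, with slopes $b_\eta=1.833\,\text{GeV}^{-2}$ and $b_{\eta'}=1.493\,\text{GeV}^{-2}$.

Only the continuum $\Phi_c$ needs a model. It must satisfy $\Phi_c(0)=r_c=1-r_\eta-r_{\eta'}=-0.06$ and fall as $\kappa/Q^2$, as required by the operator product expansion. We take

$$\Phi_c=\frac{r_cM_1^2M_\phi^2+\kappa Q^2}{(Q^2+M_1^2)(Q^2+M_\phi^2)},\qquad M_1=1.5\,\text{GeV}.\tag{8}$$

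Reference [3] quotes $\kappa=0.43\,\text{GeV}^2$. This includes a factor $1/e$ that depends on the normalization of the tensor condensate, and omitting it gives $0.13\,\text{GeV}^2$. We cover both with $\kappa=0.28(15)\,\text{GeV}^2$.

Define $\lambda_s$ by $\int_0^{\Lambda^2}dQ^2\,w_L^s=-\frac23(\log\Lambda^2-\lambda_s)$, and let $\lambda(x,y)=(y\log x-x\log y)/(y-x)$. Then

$$\begin{aligned}\lambda_s&=\sum_Pr_P\,\lambda(M_P^2,1/b_P)+r_c\,\lambda(M_1^2,M_\phi^2)+\kappa\frac{\log(M_1^2/M_\phi^2)}{M_1^2-M_\phi^2}\\&=3.50-3.59+0.04+0.18=0.13(37).\end{aligned}\tag{9}$$

The errors come from $r_\eta$ and $r_{\eta'}$ (0.10, 0.07), a 10% variation of each $b_P$ (0.07, 0.16), and the continuum (0.30, more than its entire contribution).

The interpolation used in Ref. [3] gives $\lambda_s=1.44$. It respects the constraints at small and large $Q^2$, but not the pole residues. Its $\eta$ residue is 0.23, while the measured couplings imply $-\frac23r_\eta/(1-b_\eta M_\eta^2)=2.7$. We therefore apply the shift

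$$\Delta a_\mu^{VVA}[s]=\tfrac23\varepsilon K\,(0.13-1.44)=-0.24(7).\tag{10}$$

The muon-mass corrections to Eq. (3) change this by less than 0.01.

***Charm loop***—Melnikov [14] gives the $\mathcal O(\alpha_s)$ corrections as $N_cQ_q^2C_Fa_s\Delta_{L,T}(\zeta)/Q^2$, where $\zeta=Q^2/M^2$ and $M$ is the pole mass. We need only the two numbers $I_{L,T}=\int d\log\zeta\,\Delta_{L,T}$.

The integrands are analytic for $|\text{Im}\log\zeta|<\pi$, so the trapezoidal rule converges exponentially and a step of 2 suffices. We use his Padé approximants for $\log\zeta\le3$ and his large-$\zeta$ expansions above. The first and last columns below are sums over the remaining nodes.

| $\log\zeta$ | $\le-5$ | $-3$ | $-1$ | 1 | 3 | 5 | 7 | 9 | $\ge11$ |
|---|---|---|---|---|---|---|---|---|---|
| $\Delta_L$ | .009 | .057 | .382 | 1.591 | 1.928 | .818 | .223 | .050 | .013 |
| $\Delta_T$ | .004 | .025 | .164 | .689 | .857 | .376 | .105 | .024 | .006 |

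This gives $I_L=10.14$ and $I_T=4.50$. Using $\log M^2=\log\bar m^2+a_s\big(\frac83+2\log\frac{\mu^2}{\bar m^2}\big)$, we find

$$\lambda_c\equiv\log M^2-\tfrac49a_s(I_L+I_T)=\log\bar m_c^2(\mu)-a_s(\mu)\Big[3.84-2\log\frac{\mu^2}{\bar m_c^2(\mu)}\Big],\tag{11}$$

$$\int_0^{\Lambda^2}dQ^2\,(w_L+w_T)=4\big[\log\Lambda^2-\lambda_c-2\big].\tag{12}$$

Like a low moment of a charmonium correlator, $\lambda_c$ is a short-distance quantity. It is very stable in the $\overline{\text{MS}}$ scheme:

| $\mu$ [GeV] | 1.273 | 2 | 3 | 5 |
|---|---|---|---|---|
| $\alpha_s$ | 0.389 | 0.302 | 0.254 | 0.212 |
| $\bar m_c$ [GeV] | 1.273 | 1.089 | 0.985 | 0.890 |
| $\lambda_c$ | 0.007 | 0.035 | 0.019 | $-0.027$ |

We adopt $\lambda_c=0.02(7)$. The error exceeds the full scale variation and allows for a missing term of size $10a_s^2$ at 3 GeV. Relative to the leading-order loop with $M=1.48$ GeV used in Ref. [3],

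$$\Delta a_\mu^{VVA}[c]=4\varepsilon K\big(\log1.48^2-\lambda_c\big)-0.01=0.82(8),\tag{13}$$

where $-0.01$ accounts for the $m_\mu^2/M^2$ and $M^2/M_Z^2$ corrections.

Reference [3] obtains 0.48(24). Its conversion to the pole mass corresponds to $\alpha_s=0.38$, whereas the compensating correction is integrated with an average coupling of 0.21. The cancellation between the two is then incomplete.

Adding Eqs. (10) and (13) to the reference value $-4.62$ of Ref. [3], whose transverse part has an error of 0.05, gives

$$a_\mu^{VVA}[c,s,\mu]=-4.04(12).\tag{14}$$

We keep the third-generation value of Ref. [3], but raise its error to 0.03 to allow for the same rearrangement in the $b$ and $t$ loops.

***Fermionic remainder***—The expression in use [5,6] omits powers of $M_W^2/m_t^2$ and some terms proportional to $v$. Both can be restored in closed form:

$$a_\mu^\text{rest}=\frac K3(v^2-5)\Delta\rho_0-\frac83Kv\,\delta s^2+a_\mu^{\gamma Z}+a_\mu^W+a_\mu^{ZZ}.\tag{15}$$

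A heavy neutral vector exchange contributes to $a_\mu$ in proportion to its propagator at zero momentum. By the spectral representation, the same holds for the corrected $Z$ propagator. With $t=m_t^2/M_W^2=4.612$, the first term therefore involves only $\Delta\rho_0=3\varepsilon t/(16s^2)=0.00899$.

The second term contains the fermionic one-loop shift from the on-shell to the effective mixing angle [15]. With $z=m_t^2/M_Z^2$,

$$\delta s^2=c^2\Delta\rho_0+\frac{\varepsilon}{4s^2}\Big[3c^2\log c^2+\Big(\frac12-\frac{s^2}3\Big)\Big(\log z+\frac53\Big)-\frac{c^2}3-\frac14\Big].\tag{16}$$

Terms of order $1/z$ here change $a_\mu$ by 0.004. The light-fermion running below $M_Z$ gives $a_\mu^{\gamma Z}=-0.25$ [3,6].

Appendix A shows that all fermion loops attached to the $W$ reduce, in the $G_F$ scheme, to

$$\begin{aligned}a_\mu^W&=-\frac{\varepsilon K}{2s^2}\int_0^1dy\,(2-y)(2-3y)\frac{t}{t-y}\log\frac ty\\&=-\frac{\varepsilon K}{2s^2}\Big[\log t+\frac73+\frac{12\log t+43}{144\,t}+\dots\Big]=-2.39.\end{aligned}\tag{17}$$

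The first two terms reproduce the result of Ref. [5].

The last term in Eq. (15) is the triangle with two $Z$ bosons. The transverse structure is antisymmetric and drops out by Bose symmetry. The longitudinal one follows from Eq. (3) by replacing $Q_\mu Q_f/Q^2$ with $g_V^\mu g_V^f/[16s^2c^2(Q^2+M_Z^2)]$. Its mass-independent part cancels in each generation, leaving

$$a_\mu^{ZZ}=-\varepsilon K\frac{v\,g_V^t}{4s^2c^2}\int_0^1\frac{z\,dx}{z-x(1-x)}\log\frac{z}{x(1-x)}=-0.06.\tag{18}$$

In the order of Eq. (15),

$$a_\mu^\text{rest}=-1.74-0.24-0.25-2.39-0.06=-4.68(1).\tag{19}$$

***Three-loop logarithms***—Below $M_Z$ we use the effective theory of Refs. [8,9]. The four-fermion couplings $A_{fg}$ and $V_{fg}$ are normalized to $g_A^fg_A^g$ and $g_V^fg_V^g$ at tree level. The dipole coefficient $h$ is normalized so that $a_\mu^\text{EW}=Kh$ at the muon scale. With $\ell=\log(M_Z^2/Q^2)$ running from 0 to $L=\log(M_Z^2/m_\mu^2)=13.52$,

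$$\frac{dh}{d\ell}=\frac{\alpha(\ell)}\pi\Big[-2h+\sum_i\big(p_iA_i\,\theta(\ell_i^A-\ell)+q_iV_i\,\theta(\ell_i^V-\ell)\big)\Big].\tag{20}$$

For a closed loop of a fermion $f$, one has $A_i=A_{\mu f}$, $V_i=V_{\mu f}$, $p_i=-3N_fQ_f^2$, and $q_i=\frac29N_fQ_f$. The index $i$ also includes the exchange contraction ("ex") of the four-muon operators. With a prime denoting $d/d(\varepsilon\ell)$, the couplings evolve as [9,16]

$$\begin{gathered}A_{\mu f}'=\tfrac32Q_fV_{\mu f},\qquad V_{\mu f}'=\tfrac32Q_fA_{\mu f}+\tfrac13(\Sigma_f-Q_f\Sigma_\mu),\\ \Sigma_f=\sum_kN_kQ_kV_{fk}+\tfrac12Q_f(V_{ff}+A_{ff})+2Q_{f'},\end{gathered}\tag{21}$$

where $f'$ is the isospin partner of $f$, if it is light. At $s^2=1/4$, the $e$ and $\mu$ terms give $\frac{2789}{216}K\varepsilon^2L^2$, in agreement with Ref. [9]. Appendix B gives an independent test against four-loop QED. Three ingredients take us beyond leading logarithms.

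First, we use the spacelike effective charge and physical thresholds, which accounts for vacuum polarization in the photon lines. We write

$$\Delta\alpha(\ell)=\frac\varepsilon3\sum_fN_fQ_f^2\max(\ell_f^V-\ell,0),\qquad \ell_f^V=\log\frac{M_Z^2}{m_f^2}-\frac53,\tag{22}$$

with a common $u,d,s$ threshold fixed by $\Delta\alpha_\text{had}(-M_Z^2)=0.02756$. The thresholds $\ell_i^A$ are read off from the two-loop triangle integrals. All ranges in Eq. (20) end at $L$.

Second, the mixing angle in the matching condition is not the on-shell one. It is the $\overline{\text{MS}}$ value converted to $Q^2=M_Z^2$, namely $\bar s^2=0.2313+\frac{5\varepsilon}{36}\sum_fN_fQ_fg_V^f=0.2325$.

Third, we include the one-loop matching corrections enhanced by $1/s^2$ or $m_t^2$ [15,17]:

$$\begin{aligned}\delta A_{\mu f}&=(\rho-1)A_{\mu f}+\omega\beta_f-\frac{3\omega}{16c^2}\big[1+(g_V^\mu)^2\big]\big[1+(g_V^f)^2\big],\\ \delta V_{\mu f}&=\omega\beta_f.\end{aligned}\tag{23}$$

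Here $\omega=\sqrt2G_FM_W^2/(4\pi^2)=0.00270$, and $\rho=1.0006$ includes the bosonic loops. The $WW$ boxes give $\beta_f=-4$ for $u$ and $c$, and $\beta_f=1$ otherwise. For the $b$ quark, $\delta A$ also contains $-4\omega Y$, with the Inami–Lim function $Y=0.95$ [18]. We drop the terms in $\delta V$ proportional to $v$ and the top dependence of $\delta V_{\mu b}$, which affect $a_\mu$ by less than 0.01. The corrections to $A_{\mu f}$ do not cancel within a generation, so they generate logarithms extending up to $M_Z$.

In the solution of Eq. (20), a contribution generated at $\ell$ is multiplied by $1+r(\ell)$, where

$$r(\ell)=\Delta\alpha(\ell)-2\varepsilon(L-\ell),\qquad J(\ell)=\int_0^\ell d\ell'\,r(\ell').\tag{24}$$

The two terms in $r$ nearly cancel, with $r(0)=-0.004$ and $r(L)=0.007$. It therefore matters little whether a two-loop constant is assigned to the weak scale or to the muon scale.

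**Table I.** Input for Eq. (25). The derivatives are evaluated at $\ell=0$ with $\bar s^2$. In Eq. (22) the electron threshold is 22.52.

| $i$ | ex | $e$ | $\mu$ | $\tau$ | $u$ | $d$ | $s$ | $c$ | $b$ |
|---|---|---|---|---|---|---|---|---|---|
| $p_i$ | $-\frac{47}{18}$ | $-3$ | $-3$ | $-3$ | $-4$ | $-1$ | $-1$ | $-4$ | $-1$ |
| $9q_i$ | $-\frac{11}{2}$ | $-2$ | $-2$ | $-2$ | 4 | $-2$ | $-2$ | 4 | $-2$ |
| $\ell_i^A$ | $L$ | $L$ | 11.2 | 5.9 | 11.8 | 11.8 | 9.2 | 7.0 | 4.4 |
| $\ell_i^V$ | $L$ | $L$ | 11.85 | 6.21 | 12.46 | 12.46 | 12.46 | 6.88 | 4.50 |
| $-10^3J(\ell_i^A)$ | 43.2 | 43.2 | 50.3 | 31.4 | 49.8 | 49.8 | 48.1 | 38.5 | 21.9 |
| $-10^2A_i'$ | 0.7 | 0.7 | 0.7 | 0.7 | 2.7 | 2.4 | 2.4 | 2.7 | 2.4 |
| $-V_i'$ | 2.01 | 2.01 | 2.01 | 2.01 | 0.44 | 1.10 | 1.10 | 0.44 | 1.54 |
| $\delta A_i/\omega$ | 0.98 | 0.98 | 0.98 | 0.98 | $-4.50$ | 0.86 | 0.86 | $-4.50$ | $-2.94$ |

Expanding the solution to three loops and subtracting the two-loop terms gives

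$$\begin{aligned}
\delta_1&=\varepsilon K\Big[-2h_0J(L)+\sum_ip_iA_iJ(\ell_i^A)\Big]=0.11,\\
\delta_2&=\tfrac12\varepsilon^2K\sum_i\big[p_iA_i'(\ell_i^A)^2+q_iV_i'(\ell_i^V)^2\big]=0.15,\\
\delta_3&=\varepsilon K\sum_i\big[p_i\,\delta A_i\,\ell_i^A+q_i\,\delta V_i\,\ell_i^V\big]=0.11,\\
\delta_4&=\varepsilon K\sum_iq_i\ell_i^V\big[V_i(\bar s^2)-V_i(s^2)\big]=0.11,\\
\delta_5&=\Big(\frac{\alpha_G}{\alpha}U-1\Big)a_\mu^W+r(0)H=0.07.
\end{aligned}\tag{25}$$

The term $\delta_5$ evolves the two-loop constants. The factor $U=\exp[-2\int_0^Ld\ell\,\alpha(\ell)/\pi]=0.937$ describes the dipole running. The natural coupling for $a_\mu^W$, which contains no virtual photon, is $\alpha_G=4\pi s^2\omega=1.038\,\alpha$. The constant $H=-1.50-2.13+1.87$ collects the Higgs, third-generation $VVA$, and bosonic terms after the logarithms of Eq. (20) are removed. The $\Delta\rho$ terms are treated in the next section.

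The need for positive higher-order terms can be seen directly in the vector part of $Z$ exchange. With fermionic self-energies included, it is an average of $Kv_\text{eff}^2/3$ and cannot be negative. Its two-loop truncation is nevertheless $0.44-0.24-0.25<0$.

Equation (25) is not the complete next-to-leading logarithm. It omits the pure QED terms without the enhancement factors above, some of which require three-loop anomalous dimensions. We write them as $\xi\varepsilon$ times the two-loop logarithms, which total $-33$. For a purely vector interaction, $\xi$ can be extracted from published four-loop results, and Appendix B finds $\xi=1.8$. We use this magnitude as the error. Including 0.03 for the threshold approximations and the neglected evolution of $\Sigma_f$, we obtain

$$a_\mu^\text{log}=0.55(14).\tag{26}$$

***Top-quark corrections***—Terms proportional to $m_t^2$ arise only from the gauge-boson self-energies at zero momentum. In any other diagram with all loop momenta of order $m_t$, the muon line couples either to a gauge boson, which removes the enhancement, or only to scalars, which costs a factor $m_\mu^2$. To all orders in $\alpha_s$, these terms are therefore given by

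$$a_\mu^\rho=\frac{UK}3\Big[\frac{(v-4c^2\Delta\rho)^2-5}{1-\Delta\rho}-(v^2-5)\Big].\tag{27}$$

With $a_s=0.0343$ and the known QCD corrections [19],

$$\Delta\rho=\frac{3G_Fm_t^2}{8\sqrt2\pi^2}\big(1-2.860a_s-14.59a_s^2-93.1a_s^3\big)=0.00822,\tag{28}$$

this gives $a_\mu^\rho=-1.68$. The corresponding two-loop terms in Eq. (15) are $-1.97$, so the correction is $+0.29(1)$.

The $\mathcal O(\alpha_s)$ corrections to $a_\mu^W$ and to the top–Higgs diagram have not been calculated, and we only estimate them. In the two related cases where the correction is known, it acts as a shift of $\log m_t^2$. The shift is $-0.13$ for $\Delta\rho$ and $-\frac23a_sI_L=-0.23$ for $w_L$. We take $-0.18(10)$ and multiply by the combined slope of the two diagrams, $\partial a_\mu/\partial\log m_t^2=-0.56-0.41$.

The known factor $1-a_s$ in the $h\gamma\gamma$ coupling [20] adds 0.05. We also allow a relative correction $\pm a_s$ to the half of $a_\mu^W$ whose normalization is not fixed by the anomaly. The result is $0.22(11)$.

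For the remaining non-logarithmic three-loop terms, we vary the coupling between $\alpha_G$ and $\alpha(M_Z)$, a change of 2.4%. We do this separately in the $\Delta\rho$ terms, in $a_\mu^W$, and in each of the three parts of $H$. The variations add in quadrature to $\pm0.11$.

***Bottom line***—Adding the entries of Table II, with errors in quadrature, gives

$$\boxed{a_\mu^\text{EW}=155.63(25)\times10^{-11}.}\tag{29}$$

**Table II.** Contributions to $a_\mu^\text{EW}$ in units of $10^{-11}$. An asterisk marks a central value taken from Ref. [3], and a dagger marks an estimate.

| | Ref. [3] | This work |
|---|---|---|
| One-loop | 194.79(1) | 194.79(1)* |
| Two-loop, bosonic | $-19.96$ | $-19.96$* |
| Two-loop, Higgs | $-1.50$ | $-1.50$* |
| $VVA$, $[u,d,e]$ | $-2.08(3)$ | $-2.08(3)$* |
| $VVA$, $[c,s,\mu]$ | $-4.14(28)$ | $-4.04(12)$ |
| $VVA$, $[t,b,\tau]$ | $-8.12(1)$ | $-8.12(3)$* |
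| Fermionic remainder | $-4.58(10)$ | $-4.68(1)$ |
| Singlet axial current | – | 0.16(5) |
| Three-loop logarithms | 0.00(20) | 0.55(14) |
| $\Delta\rho$ beyond two loops | – | 0.29(1) |
| Other top-quark QCD corrections | – | 0.22(11)† |
| Three-loop constants | – | 0.00(11)† |
| **Total** | 154.41(36) | **155.63(25)** |

The changes to the first seven rows happen to cancel, while their combined error falls from 0.30 to 0.13. The net shift of 1.22 is more than three times the previous total uncertainty. Of this shift, 1.00 is calculated and 0.22 is estimated. As in earlier evaluations, the errors for missing orders and for the hadronic continuum are estimates and not strict bounds.

***Conclusions***—We have extended the evaluation of $a_\mu^\text{EW}$ to the enhanced terms beyond two loops, completed the two-loop fermionic remainder, and improved the second-generation $VVA$ contribution. The central value rises by $1.2\times10^{-11}$, and the uncertainty decreases by about 30%. The shift is well below the experimental error in Eq. (1), but it lies outside the range currently quoted for the EW contribution. Further progress requires the remaining QED logarithms and the QCD corrections to the two top-quark diagrams estimated above.

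***Appendix A: Fermion loops on the $W$ line***—We work in Euclidean space and unitary gauge, to first order in a constant external field. Let $\Pi_\mu$ be the covariant momentum and $\mathcal F_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$. Define $\Box_{\mu\nu}=\Pi^2\delta_{\mu\nu}+2\mathcal F_{\mu\nu}$, which obeys $\Box\Pi=\Pi\,\Pi^2$. The fermion-loop correction to the inverse $W$ propagator can be written as

$$\delta\mathcal K=f(\Box)+\Pi\,g(\Pi^2)\,\Pi+X^{TT}+X^{LT}.\tag{A1}$$

The last two terms are linear in $\mathcal F$. They are labeled by their transverse and longitudinal projections with respect to the $W$ momentum $q=Qn$.

The first term yields a spectral superposition of ordinary $W$ propagators. Each contributes to $a_\mu$ in proportion to its value at zero momentum, so their sum is absorbed in $G_F$. The second term is suppressed by $m_\mu^2$ through the Dirac equation.

For the $X$ terms, the neutrino propagator can be expanded to first order in the muon momentum $p$. The muon line then supplies $\gamma_\mu\gamma_\rho\gamma_\nu(p_\rho-2n_\rho\,n\cdot p)/Q^2$. Contracting the numerator with $\mathcal F_{\mu\nu}$ and averaging over $n$ gives $\frac12\gamma_{[\mu}\gamma_\rho\gamma_{\nu]}\mathcal F_{\mu\nu}p_\rho$. The $LT$ projection of $\mathcal F$ alone gives the same result. Hence $X^{TT}$, which is antisymmetric, does not contribute.

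The remaining term $X^{LT}$ is fixed by the divergence,

$$\delta\mathcal K_{\mu\nu}\Pi_\nu=\Pi_\mu\,\delta\mathcal K_L(\Pi^2)+\big(E\,\mathcal F_{\mu\nu}+\tilde E\,\tilde{\mathcal F}_{\mu\nu}\big)\Pi_\nu.\tag{A2}$$

The anomaly cancels in each generation. The Ward identity therefore expresses the left-hand side through the correlator of the weak current with $m_t\bar t_Rb_L$. Expanding both quark propagators to first order in $\mathcal F$ gives

$$-\frac{3\varepsilon m_t^2}{4s^2}\int_0^1dx\,x\Big[q_\mu\log D+\frac{Q_t\,x\,(\mathcal Fq)_\mu+(x-\frac13)(\tilde{\mathcal F}q)_\mu}{D}\Big],\tag{A3}$$

with $D=x[m_t^2+(1-x)Q^2]$. The operator $\Pi_\mu\delta\mathcal K_L(\Pi^2)$ corresponds to $q_\mu\delta\mathcal K_L+(\mathcal Fq)_\mu\,d\delta\mathcal K_L/dQ^2$. Subtracting it replaces $Q_t$ by $Q_t-(1-x)=x-\frac13$, so

$$\{E,\tilde E\}=-\frac{\varepsilon}{4s^2}\int_0^1dx\,\frac{(3x-1)\,m_t^2\,\{x,1\}}{m_t^2+(1-x)Q^2}.\tag{A4}$$

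These are the form factors that Ilisie [21] found for the charged-Higgs Barr–Zee diagram. The outer loop is his Eq. (22) for a massless scalar with Standard-Model couplings,

$$a_\mu^W=2K\int_0^\infty dQ^2\,\frac{E+\tilde E}{Q^2+M_W^2},\tag{A5}$$

which gives Eq. (17) with $y=1-x$. The argument above shows that this known function is the entire $W$ contribution. It also explains why the light generations cancel, as observed in Ref. [5].

***Appendix B: Test against four-loop QED***—Consider a heavy vector boson of mass $M$, with $h_0=\frac13$, $V=1$, $A=0$, and no closed light loops. With $L=\log(M^2/m^2)$, Eqs. (20) and (21) give

$$3h=1+\varepsilon\Big(-\frac{23}6L+d\Big)+\varepsilon^2\Big(\frac{721}{72}L^2+c_1L+\dots\Big).\tag{B1}$$

The constant $d=\frac{100}9-\frac{2\pi^2}3=4.53$ follows from the known vacuum-polarization kernel [22] after the muon bubble is removed.

The four-loop heavy-lepton diagrams of class III in Ref. [23] are the spectral average of the $\varepsilon^2$ term. Dividing the tabulated values by $m^2/(45M_h^2)$ gives $575.3$, $1572.1$, and $3296.7$ at $\log(M_h^2/m^2)=5.645$, $10.663$, and $16.308$. The parabola through these points has leading coefficient 10.03, compared with the prediction $721/72=10.01$.

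With the predicted leading coefficient, the last two points give a linear coefficient of 35.44. The spectral average shifts the logarithm by $\langle\log(M^2/M_h^2)\rangle=77/30$, so $c_1=-16.0$. The procedure of the main text would give $c_1=-2d=-9.1$. The difference is $-6.9=1.8\times(-\frac{23}6)$, which is the value $\xi=1.8$ used for Eq. (26).
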